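\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cyc}{V_{\mathrm{cyc}}}
\newcommand{\cocyc}{V_{\mathrm{cocyc}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Koszul homology and sublevels of spherical arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a bigraded module to a simple arrangement of hemispheres and express the partial row sums of the $g^*$-matrix of Streltsova and Wagner as dimensions of its Koszul homology.
It follows that in every rank the small $g$-matrix has nonnegative partial column sums.
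We deduce the upper bound conjecture of Eckhoff, Linhart, and Welzl for faces of level at most $k$ and dimension at least $2k-1$, for any number of hemispheres in a sphere of any dimension.
For the remaining faces we obtain the conjectured bound after one further summation over the level.
\end{abstract}

\maketitle

\section{Introduction}

The level of a face in an arrangement of $n$ hemispheres in $S^d$ is the number of closed hemispheres that miss it.
The faces of level zero form a polytope, and McMullen's Upper Bound Theorem~\cite{McM70} says that they are most numerous when the arrangement is dual to a neighborly polytope.
Eckhoff~\cite{Eck}, Linhart~\cite{Lin}, and Welzl~\cite{Wel} conjectured, in slightly different forms, that the same arrangements maximize the number of faces of each dimension and of level at most $k$, as long as $k\leq (n-d-2)/2$.

For fixed $d$ the conjectured order of magnitude follows from random sampling~\cite{CS}, and Wagner~\cite{Wag} proved the conjecture for vertices up to a factor of $4$.
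The exact bound for vertices is due to Alon and Gy\H{o}ri~\cite{AG} and Peck~\cite{Peck} when $d=2$, and to Welzl~\cite{Wel} for arrangements dual to point sets in $\R^3$.
There are related results for affine arrangements by Linhart~\cite{Lin} and Wesp~\cite{Wesp}.
Streltsova and Wagner~\cite{SW1} recently settled the case $n=d+4$.
Their tool is the $g$-matrix of a vector configuration, which extends the $g$-vector of a polytope to all levels, together with its Gale dual counterpart, the $g^*$-matrix~\cite{SW1,SW2}.
They proved that the first quadrant of the $g$-matrix is nonnegative in rank $3$ and conjectured this in every rank.

We prove in every rank that this quadrant has nonnegative partial column sums, or dually that the first quadrant of the $g^*$-matrix has nonnegative partial row sums.
This settles the conjecture of Eckhoff, Linhart, and Welzl for all faces of dimension at least $2k-1$, with no restriction on $n$ or $d$.
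In particular, for faces of dimension at least $n-d-3$ it holds in the entire conjectured range of $k$.
We do not settle either conjecture in full.
We do not prove that the individual entries of the $g$-matrix are nonnegative, and for faces of dimension below $2k-1$ we bound only the sum of the sizes of the first $k+1$ sublevels.

As in Stanley's proof of the Upper Bound Theorem~\cite{Sta75}, we show that the numbers in question are dimensions of vector spaces.
Our spaces come from a monomial module with two sets of variables, one acted on by multiplication and the other by contraction.
Monomial ideals built from the sign vectors of an arrangement were studied earlier by Novik, Postnikov, and Sturmfels~\cite{NPS}.
We follow our module along a sequence of mutations, in the way that McMullen~\cite{McM93} follows the algebra of a simple polytope through flips.
The linear functional in Lemma~\ref{lem:step} plays a role similar to that of the functionals in the linear independence arguments of Alon and Kalai~\cite{AK} and Wagner~\cite{Wag}.

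Section~\ref{sec:levels} collects the definitions and the results of Streltsova and Wagner that we use.
In Section~\ref{sec:complex} we construct the module and its complex.
Theorem~\ref{thm:dimension} computes the dimension of the homology, and Corollary~\ref{cor:g} gives the resulting inequalities for the $g$-matrix.
Section~\ref{sec:bounds} turns these into the bounds on face numbers in Theorem~\ref{thm:upper}.

\section{Levels and the $g$-matrix}
\label{sec:levels}

Throughout, $n>r\geq 1$ are integers, $d=r-1$, and $[n]=\{1,\dots,n\}$.
Entries of an array outside its range of indices are zero.
A subscript $\leq k$ denotes the sum over all values at most $k$ of that index.

\subsection{Configurations and their faces}

A \emph{configuration} of rank $r$ is a list $V=(v_1,\dots,v_n)$ of vectors in $\R^r$, any $r$ of which are linearly independent.
The hemispheres $\langle v_i,u\rangle\geq 0$ form a simple arrangement in $S^d$.
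A \emph{face} of $V$ is a sign vector
\[F=(\sgn\langle v_1,u\rangle,\dots,\sgn\langle v_n,u\rangle)\]
with $u\in\R^r\setminus\{0\}$.
We write $F_+$, $F_0$, and $F_-$ for the sets of positions of the three signs.
The \emph{dimension} of $F$ is $d-|F_0|$ and its \emph{level} is $|F_-|$.
Let $f_{s,t}(V)$ be the number of faces with $|F_0|=s$ and $|F_-|=t$, and put $f_V(x,y)=\sum_{s,t}f_{s,t}(V)x^sy^t$.

The configuration is \emph{neighborly} if every subset of $[n]$ with fewer than $r/2$ elements is the zero set of a face of level $0$.
It is \emph{coneighborly} if every face has level at least $(n-r)/2$.
The \emph{cyclic} configuration $\cyc$, given by $v_i=(1,i,\dots,i^{d})$, is neighborly.
Multiplying its $i$th vector by $(-1)^i$ gives the \emph{cocyclic} configuration $\cocyc$, which is coneighborly.

A \emph{Gale dual} $V^*$ of $V$ is a configuration of rank $n-r$ whose row space is the orthogonal complement of the row space of $V$.
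Its faces are the sign vectors of the nonzero linear dependencies of $V$.
Gale duality exchanges neighborly and coneighborly configurations.
These facts can be found in~\cite{SW2}.
We use the formulation of the upper bound conjecture given in~\cite{SW1}.

\begin{conjecture*}[Eckhoff, Linhart, Welzl]
If $0\leq s\leq d$ and $0\leq 2k<n-r$, then every configuration $V$ satisfies $f_{s,\leq k}(V)\leq f_{s,\leq k}(\cyc)$, with equality when $V$ is neighborly.
\end{conjecture*}

\subsection{Mutations}

The following description is taken from~\cite{SW2}.
A generic continuous motion joins any two configurations of the same size and rank by a finite sequence of \emph{mutations}.
In a mutation $V\to W$ the determinant of a single $r$-element set $R\subset[n]$ changes sign.
Before the mutation the hyperplanes indexed by $R$ bound two antipodal simplicial cells $\pm\sigma$ of $V$.
After it they bound two simplicial cells $\pm\tau$ of $W$, where the sign vector $\tau$ is obtained from $\sigma$ by negating the entries in $R$.
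The faces of each of these four cells are obtained from it by replacing the entries in a proper subset of $R$ by zero.
The faces of $\pm\sigma$ disappear, the faces of $\pm\tau$ appear, and all other faces are common to $V$ and $W$.

The \emph{type} of $\rho\in\{\pm\sigma,\pm\tau\}$ is the pair $(|\rho_-\cap R|,|\rho_-\setminus R|)$.
So if $\tau$ has type $(j,k)$, then $\sigma$, $-\sigma$, and $-\tau$ have types
\begin{equation}
(r-j,k),\qquad (j,n-r-k),\qquad (r-j,n-r-k).
\label{eq:types}
\end{equation}

\begin{definition}[The $g$-matrix~\cite{SW1,SW2}]
For a mutation $V\to W$, let $g_{j,k}(V\to W)$ be the number of cells of type $(j,k)$ among $\pm\tau$ minus the number among $\pm\sigma$.
For arbitrary $V$ and $W$, add these numbers along a sequence of mutations from $V$ to $W$.
The \emph{$g$-matrix} and the \emph{$g^*$-matrix} of $V$ have entries
\[g_{j,k}(V):=g_{j,k}(\cocyc\to V),\qquad g^*_{j,k}(V):=g_{j,k}(V\to\cyc).\]
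The entries with $2j<r$ and $2k<n-r$ form the \emph{small} matrices.
\end{definition}

\begin{theorem*}[Streltsova and Wagner~\cite{SW2}]
The numbers $g_{j,k}=g_{j,k}(V\to W)$ do not depend on the sequence of mutations, and they satisfy
\begin{gather}
g_{j,k}=-g_{r-j,k}=-g_{j,n-r-k},\label{eq:skew}\\
f_W(x,y)-f_V(x,y)=\sum_{j,k}g_{j,k}\,(x+y)^j(1+x)^{r-j}y^k,\label{eq:fg}\\
f_{W^*}(x,y)-f_{V^*}(x,y)=-\sum_{j,k}g_{j,k}\,(x+y)^k(1+x)^{n-r-k}y^j.\label{eq:fstarg}
\end{gather}
\end{theorem*}

The rational functions $(x+y)/(1+x)$ and $y$ are algebraically independent.
Hence comparing~\eqref{eq:fstarg} with~\eqref{eq:fg} for the pair $V^*,W^*$ gives
\begin{equation}
g_{j,k}(V\to W)=g_{k,j}(W^*\to V^*).
\label{eq:dual}
\end{equation}

\section{The complex of a configuration}
\label{sec:complex}

In this section we construct a vector space of dimension $g^*_{j,\leq k}(V)$.
We first record the facts about Koszul complexes that are needed.

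\subsection{Some general homological algebra}

Let $S=\R[z_1,\dots,z_p]$ and let $\theta_1,\dots,\theta_q$ be linear forms in $S$.
The part of degree $w\geq 0$ of their \emph{Koszul complex} has terms $S_{w-b}\otimes\bigwedge^b\R^q$ and differential $\sum_h\theta_h\otimes\iota_h$.
Here $\iota_h$ is contraction with the $h$th coordinate functional.
A general reference is~\cite[Section 1.6]{BH}.

\begin{lemma}
Suppose that the span of $\theta_1,\dots,\theta_q$ has dimension $\min\{p,q\}$, and consider the part of degree $w$ of the Koszul complex.
\begin{enumerate}
\item[(i)] If $q\leq p$, its homology is concentrated at $b=0$, where it is the part of degree $w$ of a polynomial ring in $p-q$ variables.
\item[(ii)] If $q\geq p$ and $w>q-p$, it is exact.
\end{enumerate}
\label{lem:koszul}
\end{lemma}

\begin{proof}
In case (i) the forms are part of a basis of $S_1$, so they are a regular sequence.
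In case (ii) a change of basis in $\R^q$ turns them into $z_1,\dots,z_p,0,\dots,0$.
The Koszul complex is then the tensor product of a resolution of $\R$ with an exterior algebra on $q-p$ generators of degree one and with zero differential.
Its homology therefore lies in degrees at most $q-p$.
\end{proof}

\subsection{The module}

Let $P$ be the real vector space whose basis is the set of monomials $x^\alpha y^\beta$ in $x_1,\dots,x_n,y_1,\dots,y_n$.
We give $x^\alpha y^\beta$ the bidegree $(|\alpha|,|\beta|)$, and for $J\subseteq[n]$ we write $x^J=\prod_{i\in J}x_i$ and $y^J=\prod_{i\in J}y_i$.
The variable $y_i$ acts on $P$ by multiplication.
The operator $\partial_i$ divides a monomial by $x_i$ if this is possible and sends it to zero otherwise.
These $2n$ operators commute, so $P$ is a module over $\R[\partial_1,\dots,\partial_n,y_1,\dots,y_n]$.

\begin{definition}[Feasible monomials]
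A monomial $x^\alpha y^\beta$ is \emph{feasible} for $V$ if some face $F$ of $V$, called a \emph{witness}, satisfies
\[F_+\cap\supp\alpha=\varnothing\qquad\text{and}\qquad F_-\subseteq\supp\beta.\]
The quotient of $P$ by the span of the feasible monomials is denoted $M(V)$.
\end{definition}

The operators can only shrink $\supp\alpha$ and enlarge $\supp\beta$.
So the feasible monomials span a submodule, and $M(V)$ is a bigraded module with the infeasible monomials as a basis.

Now fix $j,k\geq 0$ with
\begin{equation}
2j<r\qquad\text{and}\qquad 2k<n-r.
\label{eq:range}
\end{equation}
Define operators
\[\eta_h:=\sum_{i=1}^n i^{h-1}\partial_i\quad(1\leq h\leq r+k),\qquad
\theta_h:=\sum_{i=1}^n i^{h-1}y_i\quad(1\leq h\leq n-r+j-1).\]
Both coefficient matrices are Vandermonde matrices, so every set of their columns has the largest possible rank.
For a bigraded module $M$ let $C(M)$ be the direct sum of the spaces
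\[C^{a,b}(M):=M_{j-a,\,k-b}\otimes{\textstyle\bigwedge^a}\R^{r+k}\otimes{\textstyle\bigwedge^b}\R^{n-r+j-1}\qquad(a,b\geq 0),\]
where $C^{a,b}(M)$ is placed in degree $a-b$.
The differential is
\[D(m\otimes\omega\otimes\omega')=\sum_h\eta_hm\otimes(e_h\wedge\omega)\otimes\omega'+(-1)^a\sum_h\theta_hm\otimes\omega\otimes\iota_h\omega',\]
where the $e_h$ are the standard basis vectors.
The first sum lies in $C^{a+1,b}(M)$ and the second in $C^{a,b-1}(M)$.
Thus $D$ raises the degree by one, and $D^2=0$ because the operators commute.
We set
\[H_{j,k}(V):=H^0(C(M(V))).\]

Call a monomial \emph{small} if its bidegree is at most $(j,k)$ in both coordinates.
Only small monomials occur in $C(M(V))$.

\subsection{The effect of a mutation}

Let $V\to W$ be a mutation with $R$, $\sigma$, and $\tau$ as in Section~\ref{sec:levels}, and put
\[I:=\tau_+\cap R,\qquad J:=\tau_-\cap R,\qquad A:=\tau_+\setminus R,\qquad B:=\tau_-\setminus R.\]
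Call one of the cells $\pm\sigma,\pm\tau$ \emph{small} if its type is at most $(j,k)$ in both coordinates.
By~\eqref{eq:types} and~\eqref{eq:range}, at most one of the four is small.

\begin{lemma}
If none of the four cells is small, then $V$ and $W$ have the same small feasible monomials.
If $\tau$ is small, then the following hold for every small monomial $x^\alpha y^\beta$.
\begin{enumerate}
\item[(i)] If it is feasible for $V$, then it is feasible for $W$.
\item[(ii)] If $J\subseteq\supp\alpha$ and $I\cap\supp\beta=\varnothing$, then it is not feasible for $V$.
\item[(iii)] It is feasible for $W$ and not for $V$ if and only if
\begin{equation}
J\subseteq\supp\alpha\subseteq[n]\setminus A\qquad\text{and}\qquad B\subseteq\supp\beta\subseteq[n]\setminus I.
\label{eq:piece}
\end{equation}
\end{enumerate}
\label{lem:mutation}
\end{lemma}

\begin{proof}
At first we make no assumption on the four cells.
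Suppose that a small monomial $x^\alpha y^\beta$ is feasible for $W$ and not for $V$.
A witness must be a face of $\tau$ or of $-\tau$.
Suppose it is a face of $\tau$.
Then $A\cap\supp\alpha=\varnothing$ and $B\subseteq\supp\beta$.
For $i\in R$ consider the vertex of $\sigma$ with zero set $R\setminus\{i\}$.
It is a face of $V$, so it is not a witness.
If $i\in I$, its positive and negative sets are $A$ and $B\cup\{i\}$, and hence $i\notin\supp\beta$.
If $i\in J$, they are $A\cup\{i\}$ and $B$, and hence $i\in\supp\alpha$.
So~\eqref{eq:piece} holds.
In particular $|J|\leq j$ and $|B|\leq k$, which says that $\tau$ is small.

In the same way a witness in $-\tau$ forces $-\tau$ to be small, and a small monomial that is feasible only for $V$ forces $\sigma$ or $-\sigma$ to be small.
This proves the first assertion of the lemma, part (i), and the necessity of~\eqref{eq:piece} in part (iii).

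Now let $\tau$ be small.
A witness in $V$ for a monomial as in (ii) would be nonnegative on $I$ and nonpositive on $J$.
These $r$ inequalities define the closure of the simplicial cell $-\sigma$, and every face of $-\sigma$ is negative on $A$.
We would get $A\subseteq\supp\beta$.
This is impossible because
\[|A|=n-r-|B|\geq n-r-k>k.\]
So (ii) holds.

Finally let a small monomial satisfy~\eqref{eq:piece}.
It is not feasible for $V$ by (ii).
Since $J\subseteq\supp\alpha$ and $|\alpha|<r$, some $i\in I$ lies outside $\supp\alpha$.
The vertex of $\tau$ with zero set $R\setminus\{i\}$ has positive set $A\cup\{i\}$ and negative set $B$, so it is a witness in $W$.
\end{proof}

Suppose that $\tau$ is small, and let
\[N:=x^J\,\R[x_i:i\notin A]\otimes y^B\,\R[y_i:i\notin I]\]
be the span of all monomials satisfying~\eqref{eq:piece}.
We make $N$ a module by letting the operators act as on $P$ and replacing every monomial that violates~\eqref{eq:piece} by zero.
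By Lemma~\ref{lem:mutation}, in bidegrees at most $(j,k)$ there is a surjection $M(V)\to M(W)$ that commutes with the operators and has kernel $N$.
So we have an exact sequence of complexes
\begin{equation}
0\to C(N)\to C(M(V))\to C(M(W))\to 0.
\label{eq:ses}
\end{equation}
The numbers of operators $\eta_h$ and $\theta_h$ were chosen to make the next lemma true.

\begin{lemma}
Suppose that $\tau$ is small.
If $|J|<j$, then $C(N)$ is exact.
If $|J|=j$, then its homology is one-dimensional and lies in degree $0$.
\label{lem:piece}
\end{lemma}

\begin{proof}
Put $u=j-|J|$ and $w=k-|B|$, both of which are nonnegative.
After removing the factor $x^Jy^B$ we see that $C(N)$ is a tensor product $K'\otimes K''$ of two complexes.

Division by $x_i$ is the transpose of multiplication by $x_i$ in the monomial basis.
So $K'$ is the linear dual of the part of degree $u$ of a Koszul complex of $r+k$ forms in
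\[n-|A|=r+k-w\]
variables.
The complex $K''$ is the part of degree $w$ of a Koszul complex of $n-r+j-1$ forms in
\[n-|I|=n-r+j-u\]
variables.
In both cases the forms have the largest possible rank.

Let $u\geq 1$.
By Lemma~\ref{lem:koszul}(ii), the complex $K'$ is exact if $u>w$, and $K''$ is exact if $w>u-1$.
One of these two inequalities always holds, so $C(N)$ is exact by the K\"unneth formula.

Let $u=0$.
Then $K'$ is a single copy of $\R$ in degree $0$.
By Lemma~\ref{lem:koszul}(i), the homology of $K''$ lies in degree $0$ and is the part of degree $w$ of a polynomial ring in one variable.
\end{proof}

\begin{lemma}
For every mutation $V\to W$ we have
\[\dim H_{j,k}(V)-\dim H_{j,k}(W)=g_{j,\leq k}(V\to W).\]
\label{lem:step}
\end{lemma}

\begin{proof}
If none of the four cells is small, then the right side is zero by definition and the left side is zero by Lemma~\ref{lem:mutation}.
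Otherwise exactly one is small.
Both sides change sign when $V$ and $W$ are exchanged, and we are free to replace $\sigma,\tau$ by $-\sigma,-\tau$.
So we may assume that the small cell is $\tau$.
The right side is then $1$ if $|J|=j$ and $0$ if $|J|<j$.
The case $|J|<j$ follows from~\eqref{eq:ses} and Lemma~\ref{lem:piece}.

Let $|J|=j$.
The same two statements give an exact sequence
\[H^0(C(N))\to H_{j,k}(V)\to H_{j,k}(W)\to 0\]
whose first term is one-dimensional.
It remains to show that the first map is not zero.

The set $[n]\setminus I$ has $n-r+j$ elements.
So there is a nonzero $c\in\R^n$ that vanishes on $I$ and satisfies
\[\sum_{i=1}^n i^{h-1}c_i=0\qquad(1\leq h\leq n-r+j-1).\]
Any $n-r+j-1$ columns of this system are independent, and hence $c_i\neq 0$ for all $i\notin I$.
Define a linear functional $\lambda$ on $P_{j,k}$ by
\[\lambda(x^\alpha y^\beta):=\begin{cases}\prod_ic_i^{\beta_i}&\text{if }x^\alpha=x^J,\\0&\text{otherwise,}\end{cases}\]
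where $0^0=1$.
If $\lambda(x^\alpha y^\beta)\neq 0$, then $\supp\alpha=J$ and $I\cap\supp\beta=\varnothing$, so the monomial is infeasible for $V$ by Lemma~\ref{lem:mutation}(ii).
Thus $\lambda$ is well defined on $M(V)_{j,k}=C^{0,0}(M(V))$.
Extend it by zero to the summands $C^{a,a}(M(V))$ with $a>0$.

The component in $C^{0,0}(M(V))$ of a boundary is a sum of elements $\theta_hm$.
The choice of $c$ gives $\lambda(\theta_hm)=0$, so $\lambda$ vanishes on all boundaries.
On the other hand, choose $i\in A$ and put
\[z:=x^Jy^By_i^{\,k-|B|}\in C^{0,0}(N).\]
This is a cycle because $N_{j-1,k}=0$, and $\lambda(z)\neq 0$.
Therefore the class of $z$ in $H_{j,k}(V)$ is not zero.
\end{proof}

\subsection{The dimension formula}

\begin{theorem}
Let $V$ and $W$ be configurations of $n$ vectors in $\R^r$, with $W$ neighborly.
If $j,k\geq 0$ satisfy $2j<r$ and $2k<n-r$, then
\[g_{j,\leq k}(V\to W)=\dim H_{j,k}(V).\]
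In particular $g^*_{j,\leq k}(V)=\dim H_{j,k}(V)$.
\label{thm:dimension}
\end{theorem}

\begin{proof}
Let $x^\alpha y^\beta$ be small.
Then $\supp\alpha$ has fewer than $r/2$ elements, so it is the zero set of a face of $W$ of level $0$.
That face is a witness.
Hence $C(M(W))=0$, and the theorem follows by adding Lemma~\ref{lem:step} along a sequence of mutations from $V$ to $W$.
\end{proof}

\begin{corollary}
Every configuration $V$ of $n$ vectors in $\R^r$ satisfies the following.
\begin{enumerate}
\item[(i)] If $2j<r$, then $g^*_{j,\leq k}(V)\geq 0$ for all $k$, with equality when $V$ is neighborly.
\item[(ii)] If $2k<n-r$, then $g_{\leq j,k}(V)\geq 0$ for all $j$, with equality when $V$ is coneighborly.
\item[(iii)] If $j,k\geq 0$ satisfy $2j<r$ and $2k<n-r$, then
\[g_{j,\leq k}(V)\leq\binom{n-r-k+j-1}{j}\binom{r-j+k}{k},\]
with equality when $V$ is neighborly.
\end{enumerate}
\label{cor:g}
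\end{corollary}

\begin{proof}
The second symmetry in~\eqref{eq:skew} gives $g_{j,\leq k}=g_{j,\leq n-r-1-k}$ for any pair of configurations.
So Theorem~\ref{thm:dimension} shows that $g_{j,\leq k}(V\to W)\geq 0$ for all $k$ whenever $W$ is neighborly and $2j<r$.
Equality holds if $V$ is also neighborly, since then its complexes vanish.
This proves (i).
By~\eqref{eq:dual} we have
\[g_{\leq j,k}(V)=g_{k,\leq j}(V^*\to\cocyc^*).\]
The configuration $\cocyc^*$ is neighborly of rank $n-r$, so (ii) follows too.

No small monomial is feasible for $\cocyc$, because a witness would have level at most $k$.
Thus $C(M(\cocyc))=C(P)$.
As in the proof of Lemma~\ref{lem:piece}, this is a tensor product of two complexes, now with $n$ variables each.
By Lemma~\ref{lem:koszul}(i), the dimension of $H^0(C(P))$ is the number of monomials of degree $j$ in $n-r-k$ variables times the number of monomials of degree $k$ in $r-j+1$ variables.
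This is the right side of (iii).
Since $g_{j,\leq k}(V)+g^*_{j,\leq k}(V)=g^*_{j,\leq k}(\cocyc)$, part (iii) follows from Theorem~\ref{thm:dimension} and part (i).
\end{proof}

For $k=0$ part (iii) is the classical bound $g_j\leq\binom{n-d-2+j}{j}$ for a simple $d$-polytope with at most $n$ facets.

\section{Upper bounds for sublevels}
\label{sec:bounds}

We now pass from the $g^*$-matrix to face numbers.
Fix $0\leq s\leq d$ and put $m=r-s$, so that the faces with $s$ zeros have dimension $m-1$.
For $0\leq 2j<r$ and $t\geq 0$ define
\[\gamma_{j,t}:=\binom{j}{t}\binom{r-j}{m-t}-\binom{r-j}{t}\binom{j}{m-t}.\]
This is the coefficient of $x^sy^t$ in $(x+y)^j(1+x)^{r-j}-(x+y)^{r-j}(1+x)^j$.

\begin{lemma}
We have $\gamma_{j,t}\geq 0$ if $2t\leq m$, and $\gamma_{j,\leq t}\geq 0$ for all $t$.
\label{lem:coefficients}
\end{lemma}

\begin{proof}
Let $2t\leq m$.
If $m-t>j$, then the second product in $\gamma_{j,t}$ is zero.
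Otherwise both products are positive, and the ratio of the first to the second is
\[\prod_{i=t}^{m-t-1}\frac{r-j-i}{j-i}\geq 1.\]
This proves the first claim.
Next, $\gamma_{j,m-t}=-\gamma_{j,t}$ for $0\leq t\leq m$, and $\gamma_{j,t}=0$ for $t>m$.
Therefore $\gamma_{j,\leq t}=\gamma_{j,\leq m-1-t}$, which reduces the second claim to the first.
\end{proof}

\begin{theorem}
Let $V$ be a configuration of $n$ vectors in $\R^{d+1}$, let $0\leq s\leq d$, and let $k\geq 0$.
\begin{enumerate}
\item[(i)] If $d-s\geq 2k-1$, then $f_{s,\leq k}(V)\leq f_{s,\leq k}(\cyc)$.
\item[(ii)] In all cases $\sum_{l=0}^kf_{s,\leq l}(V)\leq\sum_{l=0}^kf_{s,\leq l}(\cyc)$.
\end{enumerate}
Both inequalities are equalities when $V$ is neighborly.
\label{thm:upper}
\end{theorem}

\begin{proof}
Apply~\eqref{eq:fg} with $W=\cyc$.
By~\eqref{eq:skew} we may combine row $j$ with row $r-j$, and a row with $2j=r$ is zero.
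Taking the coefficient of $x^s$ and summing over the levels up to $k$ gives
\begin{equation}
f_{s,\leq k}(\cyc)-f_{s,\leq k}(V)=\sum_{0\leq 2j<r}\ \sum_{t=0}^k\gamma_{j,t}\,g^*_{j,\leq k-t}(V).
\label{eq:difference}
\end{equation}
The hypothesis of (i) says that $2k\leq m$.
So every term on the right is nonnegative by Lemma~\ref{lem:coefficients} and Corollary~\ref{cor:g}(i).
Summing~\eqref{eq:difference} once more gives
\[\sum_{l=0}^k\bigl(f_{s,\leq l}(\cyc)-f_{s,\leq l}(V)\bigr)=\sum_{0\leq 2j<r}\ \sum_{t=0}^k\gamma_{j,\leq t}\,g^*_{j,\leq k-t}(V),\]
and the same two results prove (ii).
If $V$ is neighborly, then all the numbers $g^*_{j,\leq k-t}(V)$ are zero.
\end{proof}

Let $f^*_{s,t}(V)$ be the number of sign vectors of linear dependencies of $V$ that have $s$ nonzero entries, $t$ of them negative.
Streltsova and Wagner~\cite{SW1} showed that in rank $3$ coneighborly configurations maximize $f^*_{s,\leq 1}$ for every $s$.
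We get the following counterpart for all ranks and all $k$.

\begin{corollary}
If $s\geq r+2k$ and $r<s\leq n$, then among configurations of $n$ vectors in $\R^r$ the number $f^*_{s,\leq k}$ is maximized by every coneighborly configuration.
\end{corollary}

\begin{proof}
We have $f^*_{s,t}(V)=f_{n-s,t}(V^*)$, and the faces of $V^*$ counted here have dimension $s-r-1\geq 2k-1$.
Apply Theorem~\ref{thm:upper}(i) to $V^*$.
\end{proof}

For vertices and $2k<n-r$, Theorem~\ref{thm:dimension} turns~\eqref{eq:difference} into
\[f_{d,\leq k}(\cyc)-f_{d,\leq k}(V)=\sum_{0\leq 2j<r}(r-2j)\bigl(\dim H_{j,k}(V)-\dim H_{j,k-1}(V)\bigr),\]
where $H_{j,-1}(V)=0$.
The spaces $H_{0,k}(V)$ are the graded pieces of an Artinian reduction of the face ring of the polytope with Gale diagram $V$, and they vanish if $V$ lies in an open halfspace.
So the term $j=0$ is nonnegative by the Generalized Lower Bound Theorem~\cite{Sta80}.
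The conjecture of Eckhoff, Linhart, and Welzl for vertices asks for the same of the whole sum, and our argument does not give this.

\begin{thebibliography}{McM93}

\bibitem[AG86]{AG}
N.~Alon and E.~Gy\H{o}ri, \emph{The number of small semispaces of a finite set of points in the plane}, J. Combin. Theory Ser. A \textbf{41} (1986), 154--157.

\bibitem[AK85]{AK}
N.~Alon and G.~Kalai, \emph{A simple proof of the upper bound theorem}, European J. Combin. \textbf{6} (1985), 211--214.

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CS89]{CS}
K.~L. Clarkson and P.~W. Shor, \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. \textbf{4} (1989), 387--421.

\bibitem[Eck93]{Eck}
J.~Eckhoff, \emph{Helly, Radon, and Carath\'eodory type theorems}, Handbook of Convex Geometry, North-Holland, 1993, 389--448.

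\bibitem[Lin94]{Lin}
J.~Linhart, \emph{The Upper Bound Conjecture for arrangements of halfspaces}, Beitr\"age Algebra Geom. \textbf{35} (1994), 29--35.

\bibitem[McM70]{McM70}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem[McM93]{McM93}
P.~McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), 419--444.

\bibitem[NPS02]{NPS}
I.~Novik, A.~Postnikov, and B.~Sturmfels, \emph{Syzygies of oriented matroids}, Duke Math. J. \textbf{111} (2002), 287--317.

\bibitem[Pec85]{Peck}
G.~W. Peck, \emph{On $k$-sets in the plane}, Discrete Math. \textbf{56} (1985), 73--74.

\bibitem[Sta75]{Sta75}
R.~P. Stanley, \emph{The upper bound conjecture and Cohen--Macaulay rings}, Stud. Appl. Math. \textbf{54} (1975), 135--142.

\bibitem[Sta80]{Sta80}
R.~P. Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. \textbf{35} (1980), 236--238.

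\bibitem[SW25a]{SW1}
E.~Streltsova and U.~Wagner, \emph{Sublevels in arrangements and the spherical arc crossing number of complete graphs}, arXiv:2504.07770.

\bibitem[SW25b]{SW2}
E.~Streltsova and U.~Wagner, \emph{Linear relations between face numbers of levels in arrangements}, arXiv:2504.07752.
See also \emph{Levels in arrangements: linear relations, the $g$-matrix, and applications to crossing numbers}, SoCG 2025, LIPIcs \textbf{332}, Article 75.

\bibitem[Wag06]{Wag}
U.~Wagner, \emph{On a geometric generalization of the Upper Bound Theorem}, Proc. 47th IEEE Symposium on Foundations of Computer Science, 2006, 635--645.

\bibitem[Wel01]{Wel}
E.~Welzl, \emph{Entering and leaving $j$-facets}, Discrete Comput. Geom. \textbf{25} (2001), 351--364.

\bibitem[Wes01]{Wesp}
G.~Wesp, \emph{The Upper Bound Conjecture for arrangements of halfspaces}, Beitr\"age Algebra Geom. \textbf{42} (2001), 431--437.

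\end{thebibliography}

\end{document}
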